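\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[english]{babel}

\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\begin{document}
\title[The shape of the term structure]{The shape of the term structure in one-factor diffusion models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91G30; Secondary 60J60, 35B05}
\keywords{Yield curve, forward curve, short rate model, total positivity, convexity, unimodality.}

\begin{abstract}
We study the shapes of yield curves and forward curves when the short
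rate is a time-homogeneous diffusion. For a given drift there are only
two possibilities. Either every curve is normal, humped or inverse,
whatever the volatility, or there are volatilities that produce
arbitrarily many humps. An explicit condition on the drift decides
between the two. It holds whenever the second derivative of the drift
is at most $2$. The classification known for affine models therefore
extends to the Black--Karasinski, Dothan, Brennan--Schwartz, CKLS and
$3/2$ models.
\end{abstract}

\maketitle

\section{Introduction}

The question of which yield curves a short rate model can produce goes
back to Vasicek \cite{V}. He found three shapes in his model:
\emph{normal} (increasing), \emph{inverse} (decreasing) and
\emph{humped} (first increasing, then decreasing). The same three occur
in the Cox--Ingersoll--Ross model, see \cite{CIR} and \cite{Kan}.
Keller-Ressel and Steiner proved that no other shapes occur in affine
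one-factor models, jumps included, see \cite{KRS} and \cite{KR1}. Later
work treats the Wishart model \cite{G}, the two-factor Vasicek model
\cite{DK}, \cite{KR2}, \cite{KRSa}, and the Hull--White model \cite{S}.
All these models are affine, and the proofs start from explicit bond
prices or from Riccati equations. Non-affine models have been compared
numerically \cite{SS}, but we know of no classification even for the
Black--Karasinski model \cite{BK}. It has thus been unclear whether the
restriction to three shapes comes from having one factor or from the
affine structure.

The purpose of this paper is to settle this for diffusions. Under the
pricing measure, let the short rate satisfy
\begin{equation}\label{X}
dX_t=\beta(X_t)\,dt+\sigma(X_t)\,dB_t ,
\end{equation}
where $B$ is a Brownian motion. When the short rate is $x$, a bond with
time $\tau$ to maturity has the price
\[
u(x,\tau)=E_x\left[\exp\left\{-\int_0^\tau X_t\,dt\right\}\right].
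\]
With $\alpha=\sigma^2/2$, this function solves the term structure
equation
\begin{equation}\label{pde}
u_\tau=\alpha u_{xx}+\beta u_x-xu .
\end{equation}
The forward curve and the yield curve are the functions of $\tau$ given
by
\[
f(x,\tau)=-\frac{u_\tau(x,\tau)}{u(x,\tau)}
\qquad\mbox{and}\qquad
y(x,\tau)=\frac1\tau\int_0^\tau f(x,t)\,dt .
\]

Our criterion involves the drift only. For $a<c<b$, put
\begin{equation}\label{G}
G(a,c,b)=\frac{(b-c)\beta(a)+(c-a)\beta(b)}{b-a}-(c-a)(b-c).
\end{equation}
Thus $G=E\beta(\xi)-\operatorname{Var}\xi$, where $\xi$ takes the two
values $a$ and $b$ and has mean $c$. The criterion says that widening
the interval cannot take $G$ from a negative to a positive value:
\begin{equation}\label{H}\tag{H}
G(a,c,b)<0\ \Longrightarrow\ G(a',c,b')\leq 0
\qquad\mbox{whenever } a'\leq a<c<b\leq b'.
\end{equation}
The main result is the following dichotomy. \emph{If \eqref{H} holds,
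then for every volatility and every initial rate the forward curve and
the yield curve are normal, humped or inverse} (Theorem~\ref{main}).
\emph{If \eqref{H} fails, then smooth bounded volatilities can be chosen
for which both curves have arbitrarily many humps}
(Theorem~\ref{many}). The first alternative covers every model in
Table~\ref{table1}. The second occurs even for smooth, strictly
decreasing, mean-reverting drifts, so a single factor does not by itself
limit the number of humps.

Our starting point is the convexity theory of Ekstr\"om and Tysk
\cite{ET}. They showed that the inequality $\beta''\leq2$ is sufficient,
and for smooth coefficients necessary, for decreasing convex claims to
have prices that are convex in the short rate. This inequality turns out
to govern the dependence on maturity as well. It implies \eqref{H}.
Conversely, we show in Section~\ref{drift} that, for any fixed
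volatility, it is necessary if the three shapes are to remain the only
ones when constants are added to the drift. In
Section~\ref{thresholds} we determine which initial rates give which
shape.

The method is total positivity in the state variable, based on the
determinant identity of Karlin and McGregor \cite{KM}; see also
\cite{K}. Kijima \cite{Ki} used total positivity to prove convexity of
option prices, and Hobson \cite{Ho} gave a related argument with three
independent copies of the diffusion. Keller-Ressel \cite{KR2} introduced
total positivity into the shape problem, applying it in the maturity
variable to explicit sums of exponentials. Here no formula is available.
We count sign changes in $x$ of linear combinations of $u$, $u_\tau$ and
$u_{\tau\tau}$, and then use the maximum principle to draw conclusions
in $\tau$. For non-negative $X$, the forward rate is the hazard rate of
a diffusion killed at rate $X$. Our results are therefore related to the
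study of hazard rate shapes in \cite{AG1} and to the unimodality of
passage times proved in \cite{R}.

Section~\ref{ass} lists the assumptions, and Sections~\ref{aux} and
\ref{signs} contain the tools. The two halves of the dichotomy are
proved in Sections~\ref{shapes} and \ref{humps}, and
Section~\ref{conclusions} gives a summary.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|l|l|c|c|}
\hline Model & Dynamics & State space & Affine\\
\hline\hline Vasicek & $dX=k(\theta-X)\,dt+\sigma\,dB$ & $\R$ & Yes\\
\hline CIR & $dX=k(\theta-X)\,dt+\sigma\sqrt X\,dB$ & $[0,\infty)$ & Yes\\
\hline Dothan & $dX=\mu X\,dt+\sigma X\,dB$ & $[0,\infty)$ & No\\
\hline Brennan--Schwartz & $dX=k(\theta-X)\,dt+\sigma X\,dB$ & $[0,\infty)$ & No\\
\hline CKLS & $dX=k(\theta-X)\,dt+\sigma X^\gamma\,dB$ & $[0,\infty)$ & No\\
\hline Black--Karasinski & $dX=X(\eta-k\ln X)\,dt+\sigma X\,dB$ & $[0,\infty)$ & No\\
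\hline $3/2$ & $dX=kX(\theta-X)\,dt+\sigma X^{3/2}\,dB$ & $[0,\infty)$ & No\\
\hline
\end{tabular}
\caption{\label{table1} Time-homogeneous short rate models, see
\cite{BM}, \cite{CKLS} and \cite{AG2}. Here $k,\theta,\sigma>0$,
$\gamma>1/2$ and $\mu,\eta\in\R$.}
\end{center}
\end{table}

\section{Assumptions}\label{ass}

The state space $I$ is either $\R$ or $[0,\infty)$, and $I^\circ$ is its
interior. The points in \eqref{H} range over $I$. Forward and yield
curves are considered for initial rates in $I^\circ$. The following
conditions are in force in the whole paper.

\begin{assumption}\label{A}
{\rm(i)} On each compact subset of $I$ the drift satisfies
\[
|\beta(x)-\beta(z)|\leq C|x-z|\ln\frac1{|x-z|}
\qquad\mbox{for }0<|x-z|\leq 1/e.
\]
There is a constant $D\geq1$ such that $|\beta(x)|\leq D(1+|x|)$ for
$x\leq0$ and
\[
-D(1+x)^D\leq\beta(x)\leq D(1+x)\qquad\mbox{for }x\geq0 .
\]
If $I=[0,\infty)$, then $\beta(0)\geq0$.

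{\rm(ii)} The volatility $\sigma$ is locally H\"older continuous of
order $1/2$ on $I$ and strictly positive on $I^\circ$. If $I=\R$, then
$\sigma$ is bounded on $(-\infty,0]$. If $I=[0,\infty)$, then
$\sigma(0)=0$.
\end{assumption}

By the Yamada--Watanabe theorem \cite[Chapter IV]{IW}, equation
\eqref{X} has a pathwise unique strong solution. It is a strong Markov
process with values in $I$, and the proof of Lemma~\ref{moments} shows
that it does not explode. The conditions for negative rates are those of
\cite{ET}, and they make bond prices finite. The logarithmic modulus of
continuity admits the Black--Karasinski drift. The growth of $\sigma$ at
$+\infty$ is unrestricted, so all models in Table~\ref{table1} are
included.

We use the names of the shapes in the strict sense. A curve on
$[0,\infty)$ is normal if it is strictly increasing, and inverse if it
is strictly decreasing. It is humped if, for some $\tau^*>0$, it is
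strictly increasing on $[0,\tau^*]$ and strictly decreasing on
$[\tau^*,\infty)$.

\section{Auxiliary estimates}\label{aux}

Write
\[
Z_\tau=\exp\left\{-\int_0^\tau X_t\,dt\right\}
\qquad\mbox{and}\qquad
Q_\tau\phi(x)=E_x[Z_\tau\phi(X_\tau)].
\]
Let $Q^n_\tau$ and $u^n$ be the pricing operator and the bond price in
the model with drift $\beta$ and the bounded volatility
$\sigma(x\wedge n)$.

\begin{lemma}\label{moments}
Let $R,T,p>0$. The following statements hold uniformly for $x\in I$ with
$|x|\leq R$.
\begin{itemize}
\item[(a)] $E_x[\sup_{t\leq T}\exp(pX_t^-)]\leq C$, where $C$ depends on
$\sigma$ only through an upper bound for $\sigma$ on $\{z\leq-R\}$.
\item[(b)] If $\sigma$ is bounded, then
$E_x[\sup_{t\leq T}|X_t|^p]\leq C$, where $C$ depends on $\sigma$ only
through an upper bound for $\sigma$ on $\{|z|\geq R\}$.
\item[(c)] $P_x(\sup_{t\leq T}X_t\geq n)\to0$ as $n\to\infty$.
\end{itemize}
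\end{lemma}

\begin{proof}
The functions $V_\pm(z)=(1+((\pm z-R)^+)^4)^{1/4}$ equal $1$ where
$\pm z\leq R$. They have bounded first and second derivatives, and
$\beta V_\pm'\leq CV_\pm$. If $\sigma$ is bounded on $\{\pm z\geq R\}$,
then It\^o's formula gives
\[
V_\pm(X_t)\leq1+C\int_0^tV_\pm(X_s)\,ds+M_t ,
\]
where $M$ is a continuous martingale with $\langle M\rangle_t\leq Ct$.
By Gronwall's lemma,
\[
\sup_{t\leq T}V_\pm(X_t)\leq e^{CT}\Big(1+\sup_{t\leq T}|M_t|\Big),
\]
and the right-hand side has Gaussian tails. This proves (a) and (b).

For (c), take a convex $C^2$ function $V$ that equals $1$ for $z\leq R$
and has slope $1$ for $z\geq R+1$. Then $\alpha V''+\beta V'\leq CV$.
Hence $e^{-Ct}V(X_t)$ is a supermartingale, and the probability in (c)
is at most $e^{CT}/V(n)$.
\end{proof}

In particular, (a) bounds all moments of $\sup_{t\leq T}Z_t$. We next
represent the maturity derivatives of $u$ as prices. Put
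\[
h(z)=z^2-\beta(z),
\]
and note that $h(z)/z\to\infty$ as $z\to\infty$. Let $\mathcal A$ be the
linear span of the functions $1$, $z$ and $h$. For
$\phi=p_0+p_1z+p_2h\in\mathcal A$, define
\[
U^\phi=p_0u-p_1u_\tau+p_2u_{\tau\tau}.
\]

\begin{proposition}\label{rep}
For $x\in I^\circ$ we have $u(x,\cdot)\in C^2[0,\infty)$. For each
$\phi\in\mathcal A$, the function $U^\phi$ is a classical solution of
\eqref{pde} in $I^\circ\times(0,\infty)$, and
\[
U^\phi(x,\tau)=\lim_{n\to\infty}Q^n_\tau\phi(x).
\]
For fixed $n>x$ we have $U^\phi(x,\tau)=Q_\tau^n\phi(x)+o(\tau)$ as
$\tau\to0$. If $\sigma$ is bounded, then
$U^\phi(x,\tau)=Q_\tau\phi(x)$.
\end{proposition}

\begin{proof}
Suppose first that $\sigma$ is bounded. We have
\[
dZ_t=-Z_tX_t\,dt,\qquad
d(Z_tX_t)=-Z_th(X_t)\,dt+Z_t\sigma(X_t)\,dB_t .
\]
By Lemma~\ref{moments}, the stochastic integral is a martingale and the
drift terms have expectations that are continuous in $t$. Therefore
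$u_\tau=-Q_\tau z$ and $u_{\tau\tau}=Q_\tau h$, so $U^\phi=Q_\tau\phi$.

Now let $\sigma$ be general, and take $[a,b]\subset I^\circ$ and $n>b$.
The original and the truncated process agree until they reach $n$.
Lemma~\ref{moments}(a),(c) and the Cauchy--Schwarz inequality thus show
that $d^n:=u-u^n\to0$ uniformly on $[a,b]\times[0,T]$.

Both $u$ and $u^n$ are continuous in $\tau$ and equal $1$ at $\tau=0$.
By the strong Markov property at the exit time from $(a,b)$, they are
the Feynman--Kac representations of initial-boundary value problems for
\eqref{pde} in $(a,b)\times(0,T]$ with continuous data. There the
equation is uniformly parabolic with H\"older continuous coefficients,
so $u$ and $u^n$ are classical solutions \cite[Chapter 3]{F}. In the
same way, $d^n$ extended by zero to $\tau<0$ is a classical solution in
$(a,b)\times(-1,T]$.

The coefficients do not depend on $\tau$, so difference quotients in
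$\tau$ of a solution are again solutions. By the interior Schauder
estimates, every $\tau$-derivative of a bounded solution is therefore a
classical solution, and is locally bounded by a constant times the
supremum norm of the solution. Thus each $\partial_\tau^ju$ solves
\eqref{pde} for $\tau>0$. Moreover, each $\partial_\tau^jd^n$ is
continuous, vanishes for $\tau\leq0$, and tends to zero as $n\to\infty$.
The assertions now follow from the bounded case applied to $u^n$.
\end{proof}

It follows that $f(x,\cdot)\in C^1[0,\infty)$, with
\begin{equation}\label{slope}
f_\tau=f^2-\frac{u_{\tau\tau}}u,\qquad f(x,0)=x,\qquad
f_\tau(x,0)=\beta(x).
\end{equation}
The slopes of the two curves are related by the standard identity
\begin{equation}\label{yf}
\tau^2y_\tau(x,\tau)=\int_0^\tau t f_\tau(x,t)\,dt .
\end{equation}

\section{Sign changes of prices}\label{signs}

The result of this section is a form of the variation diminishing
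property of one-dimensional diffusions, compare \cite{KM} and \cite{K}.
We give the proof because we need a strict version that survives the
limit in Proposition~\ref{rep}.

\begin{definition}
A continuous function $\phi$ on $I$ has type $k$ if $I$ can be divided
into consecutive non-degenerate intervals $I_1<\dots<I_k$ such that, on
each $I_j$, the function $(-1)^{k-j}\phi$ is non-negative and not
identically zero.
\end{definition}

Types $1$, $2$ and $3$ thus correspond to the sign patterns $(+)$,
$(-,+)$ and $(+,-,+)$.

\begin{proposition}\label{vd}
Let $\phi\in\mathcal A$ have type $k$, let $\tau>0$, and let
$x_1<\dots<x_k$ be points of $I^\circ$. Then
\[
(-1)^{k-i}U^\phi(x_i,\tau)>0\qquad\mbox{for at least one }i.
\]
In particular, $U^\phi(\cdot,\tau)$ has at most $k-1$ zeros in
$I^\circ$.
\end{proposition}

\begin{proof}
Put $\phi_j=|\phi|1_{I_j}$, so that $\phi=\sum_j(-1)^{k-j}\phi_j$. Let
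$X^1,\dots,X^k$ be independent solutions in the $n$th truncated model,
started at $x_1,\dots,x_k$, with discount factors $Z^1,\dots,Z^k$. By
independence,
\[
\Delta_n:=\det\big[Q^n_\tau\phi_j(x_i)\big]
=E\Big[Z^1_\tau\cdots Z^k_\tau\det\big[\phi_j(X^i_\tau)\big]\Big].
\]
Let $\zeta$ be the first time two of the processes meet. On
$\{\zeta\leq\tau\}$, the conditional expectation of the integrand at
time $\zeta$ is
\[
Z^1_\zeta\cdots Z^k_\zeta\det\big[Q^n_{\tau-\zeta}\phi_j(X^i_\zeta)\big]=0,
\]
since two rows are equal. On $\{\zeta>\tau\}$ we have
$X^1_\tau<\dots<X^k_\tau$. As the intervals $I_j$ are ordered, only the
identity permutation can then contribute to the determinant. Hence
\begin{equation}\label{km}
\Delta_n=E\Big[1_{\{\zeta>\tau\}}\prod_{i=1}^kZ^i_\tau\phi_i(X^i_\tau)\Big].
\end{equation}

Choose $z_i$ in the interior of $I_i$ with $\phi(z_i)\neq0$. Surround
the line segments from $(x_i,0)$ to $(z_i,\tau)$ by thin disjoint tubes,
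compactly contained in $I^\circ\times[0,\tau]$, such that $\phi_i$ is
bounded away from zero at the end of the $i$th tube. The process $X^i$
stays in its tube with positive probability. Indeed, a Girsanov
transformation inside the tube turns its deviation from the segment into
a Brownian motion run with a clock of bounded speed. For large $n$ the
truncation has no effect in the tubes. Thus \eqref{km} gives
$\Delta_n\geq\delta$ for some $\delta>0$ and all large $n$.

By column operations, the last column of the determinant can be replaced
with $Q^n_\tau\phi(x_i)$. Expansion along this column gives
\[
\Delta_n=\sum_{i=1}^k(-1)^{k-i}Q^n_\tau\phi(x_i)\,m_i^n ,
\]
where the $m^n_i$ are minors formed from $\phi_1,\dots,\phi_{k-1}$ (and
$m^n_1=1$ if $k=1$). They are non-negative, by \eqref{km} with $k-1$
processes. They are also bounded in $n$ by Lemma~\ref{moments}(a), since
$\phi_j(z)\leq C(1+(z^-)^2)$ for $j<k$. If
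$(-1)^{k-i}U^\phi(x_i,\tau)\leq0$ for all $i$, then
Proposition~\ref{rep} would give $\limsup_n\Delta_n\leq0$, a
contradiction.
\end{proof}

\begin{corollary}\label{mono}
For each $\tau\geq0$, the function $f(\cdot,\tau)$ is strictly
increasing on $I^\circ$ and takes its values in $I^\circ$.
\end{corollary}

\begin{proof}
Let $\tau>0$, and note that $U^{z-c}=(f-c)u$. If $I=[0,\infty)$, then
the function $z$ has type $1$, so $f>0$. Next let $x_1<x_2$ and
$c=f(x_1,\tau)\in I^\circ$. The function $z-c$ has type $2$, and
$U^{z-c}(x_1,\tau)=0$. Hence $U^{z-c}(x_2,\tau)>0$.
\end{proof}

\section{Normal, humped and inverse curves}\label{shapes}

In this section we prove that \eqref{H} is sufficient. The idea is most
easily seen when $\beta''\leq2$. Consider the plane curve
\[
\Gamma_\tau:\ x\mapsto\Big(f,\frac{u_{\tau\tau}}u\Big)=(f,\,f^2-f_\tau).
\]
Forward curves have horizontal tangents exactly where $\Gamma_\tau$
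meets the parabola $\{(c,c^2)\}$. The curve $\Gamma_0$ is the graph of
$h$, which is convex precisely when $\beta''\leq2$.
Proposition~\ref{vd} limits the crossings of $\Gamma_\tau$ with straight
lines, so $\Gamma_\tau$ should remain convex. At a point $(c,c^2)$ of
$\Gamma_\tau$ there is then a supporting line, say of slope $\lambda$.
This means that
\[
W=u_{\tau\tau}-c^2u-\lambda(f-c)u
\]
has a spatial minimum equal to zero at that point. Since $W$ solves
\eqref{pde}, we obtain there
\[
-uf_{\tau\tau}=W_\tau=\alpha W_{xx}\geq0 .
\]
Thus a critical point of a forward curve should be a maximum. Supporting
lines are needed only at points of the parabola, and this is why a
condition weaker than convexity of $h$ is enough.

\begin{theorem}\label{main}
Assume that $\beta$ satisfies \eqref{H}. Then, for every volatility
$\sigma$ and every $x\in I^\circ$, each of the curves $f(x,\cdot)$ and
$y(x,\cdot)$ is normal, humped or inverse.
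\end{theorem}

\begin{remark}
The number $G(a,c,b)$ equals $c^2$ minus the height at $c$ of the chord
of $h$ over $[a,b]$. If $\beta''\leq2$ in the sense of distributions,
then $h$ is convex, and widening the interval raises the chord. Hence
\eqref{H} holds. The drifts in Table~\ref{table1} are all concave, so
the theorem applies to each of these models.
\end{remark}

For $c\in I^\circ$ and $\lambda\in\R$, put
\[
s_c(z)=\frac{h(z)-c^2}{z-c},\qquad
\phi_\lambda(z)=h(z)-c^2-\lambda(z-c).
\]
Then $\phi_\lambda(z)=(z-c)(s_c(z)-\lambda)$ for $z\neq c$, and
\begin{equation}\label{Gs}
G(a,c,b)=\frac{(c-a)(b-c)}{b-a}\,\big(s_c(a)-s_c(b)\big).
\end{equation}
Condition \eqref{H} can therefore be written as
\begin{equation}\label{Hs}
s_c(a)<s_c(b)\ \Longrightarrow\ s_c(a')\leq s_c(b')
\qquad\mbox{whenever }a'\leq a<c<b\leq b'.
\end{equation}
We always have $s_c(z)\to\infty$ as $z\to\infty$. If $\beta(c)>0$, then
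also $s_c(c-)=\infty$ and $s_c(c+)=-\infty$.

\begin{lemma}\label{types}
Assume \eqref{H}. Let $c\in I^\circ$ be such that every $\phi_\lambda$
takes a negative value, and put
$\lambda_0=\inf_{a<c}s_c(a)\in[-\infty,\infty)$. Then $\phi_\lambda$ has
type $2$ or $3$ for each $\lambda>\lambda_0$. If $\lambda_0$ is finite,
then $\phi_{\lambda_0}$ has type $2$.
\end{lemma}

\begin{proof}
We first show that $c$ lies in the closure of $\{\beta>0\}$. There are
$a^*<c<b^*$ with $s_c(a^*)>s_c(b^*)$, since otherwise any $\lambda$
between $\sup_{a<c}s_c(a)$ and $\inf_{b>c}s_c(b)$ would give
$\phi_\lambda\geq0$. Thus $G(a^*,c,b^*)>0$. By \eqref{H}, we have
$G(a,c,b)\geq0$ whenever $a^*\leq a<c<b\leq b^*$. In view of \eqref{G},
this forces $\beta(a)>0$ or $\beta(b)>0$, however close $a$ and $b$ are
to $c$.

Let $\lambda>\lambda_0$, so that $s_c(a_0)<\lambda$ for some $a_0<c$.
The function $\phi_\lambda$ takes a negative value and is positive for
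large $z$. It therefore has type $2$ or $3$, unless there are
$z_1<z_2<z_3$ with
\[
\phi_\lambda(z_1)<0,\qquad\phi_\lambda(z_2)>0,\qquad\phi_\lambda(z_3)<0 .
\]
Suppose that such points exist. These three inequalities and
$s_c(a_0)<\lambda$ persist under a small change of $c$, so in deriving a
contradiction we may assume that $\beta(c)>0$. Then
$\phi_\lambda(c)<0$, so $z_2\neq c$.

If $z_2>c$, then $s_c(z_3)<\lambda<s_c(z_2)$. Since $s_c(c-)=\infty$,
there is $a\in(a_0,c)$ with $s_c(a)=\lambda$. This contradicts
\eqref{Hs} with $a'=a$, $b=z_2$ and $b'=z_3$. If $z_2<c$, then
$s_c(z_2)<\lambda<s_c(z_1)$. Since $s_c$ maps $(c,\infty)$ onto $\R$,
there is $b>c$ with $s_c(b)=\lambda$. This contradicts \eqref{Hs} with
$a=z_2$, $a'=z_1$ and $b'=b$.

Finally, let $\lambda_0$ be finite. Then $\phi_{\lambda_0}(z)\leq0$ for
$z\leq c$. If $\phi_{\lambda_0}$ does not have type $2$, there are thus
$c<b<b'$ with $\phi_{\lambda_0}(b)>0>\phi_{\lambda_0}(b')$, that is,
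$s_c(b')<\lambda_0<s_c(b)$. Choosing $a<c$ with
$\lambda_0\leq s_c(a)<s_c(b)$, we contradict \eqref{Hs} with $a'=a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $f_\tau(x_0,\tau_0)=0$ for some $x_0\in I^\circ$ and
$\tau_0>0$, and put $c=f(x_0,\tau_0)\in I^\circ$. We claim that, for
some $\ep>0$,
\begin{equation}\label{claim}
f(x_0,\tau)<c\qquad\mbox{for }\tau_0<\tau\leq\tau_0+\ep .
\end{equation}

Let $v=U^{z-c}=(f-c)u$ and $W_\lambda=U^{\phi_\lambda}$. Since
$v=-u_\tau-cu$, we have
\begin{equation}\label{ode}
W_\lambda=u_{\tau\tau}-c^2u-\lambda v
=-e^{(c-\lambda)\tau}\,\partial_\tau\big(e^{(\lambda-c)\tau}v\big).
\end{equation}
Both $v$ and $v_\tau$ vanish at $(x_0,\tau_0)$, so
\begin{equation}\label{zero}
W_\lambda(x_0,\tau_0)=0\qquad\mbox{for every }\lambda .
\end{equation}
By Proposition~\ref{vd}, no $\phi_\lambda$ has type $1$. Hence
Lemma~\ref{types} applies.

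By Corollary~\ref{mono}, $v(x,\tau_0)$ has the sign of $x-x_0$. For
$x\neq x_0$ we may therefore write
\[
W_\lambda(x,\tau_0)=v(x,\tau_0)\,(r(x)-\lambda),\qquad\mbox{where }
r(x)=\frac{W_0(x,\tau_0)}{v(x,\tau_0)} .
\]
Let $x_1<x_0<x_2$ be points of $I^\circ$. We show that
\begin{equation}\label{sep}
r(x_2)>\lambda_0\qquad\mbox{and}\qquad r(x_2)>r(x_1).
\end{equation}
The first inequality is trivial if $\lambda_0=-\infty$. Otherwise
$\phi_{\lambda_0}$ has type $2$, so \eqref{zero} and
Proposition~\ref{vd} give $W_{\lambda_0}(x_2,\tau_0)>0$, as required.
For the second inequality, take $\lambda=r(x_2)>\lambda_0$. Then
$W_\lambda(\cdot,\tau_0)$ vanishes at both $x_0$ and $x_2$, so
$\phi_\lambda$ cannot have type $2$. It thus has type $3$, and
Proposition~\ref{vd} at the points $x_1,x_0,x_2$ gives
$W_\lambda(x_1,\tau_0)>0$. As $v(x_1,\tau_0)<0$, this means that
$r(x_1)<\lambda$.

From now on let $\lambda=\inf_{x>x_0}r(x)$. By \eqref{sep}, this number
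is finite, it satisfies $\lambda\geq\lambda_0$, and
\[
W_\lambda(\cdot,\tau_0)\geq0\qquad\mbox{on }I^\circ .
\]
By Lemma~\ref{types} and Proposition~\ref{vd}, this function has at most
two zeros. Choose $x_1<x_0<x_2$ at which it is positive, and then
$\ep>0$ such that $W_\lambda(x_1,\tau)$ and $W_\lambda(x_2,\tau)$ remain
positive for $\tau\in[\tau_0,\tau_0+\ep]$. The strong maximum principle
for \eqref{pde} on $[x_1,x_2]\times[\tau_0,\tau_0+\ep]$ gives
$W_\lambda(x_0,\tau)>0$ for $\tau\in(\tau_0,\tau_0+\ep]$. By
\eqref{ode}, $e^{(\lambda-c)\tau}v(x_0,\tau)$ then decreases strictly
from the value zero. This proves \eqref{claim}.

It follows that
\[
f(x_0,\tau_2)>\min\{f(x_0,\tau_1),f(x_0,\tau_3)\}
\qquad\mbox{whenever }0\leq\tau_1<\tau_2<\tau_3 .
\]
Indeed, otherwise the minimum over $[\tau_1,\tau_3]$ would be attained
at an interior point. This would be a critical point at which
\eqref{claim} fails. A continuous function on $[0,\infty)$ with the
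displayed property is normal, humped or inverse.

By \eqref{yf}, the function $\tau^2y_\tau(x_0,\tau)$ starts from zero
and is strictly increasing or decreasing on the same intervals as
$f(x_0,\cdot)$. Hence the yield curve is normal if the forward curve is
normal, inverse if it is inverse, and normal or humped if it is humped.
\end{proof}

\begin{remark}
Outside the affine class, continuity of paths cannot be dropped, even
when the drift is linear. Let $X$ wait at $0$ for an exponential time
$S$, jump to $\pm1$ with equal probabilities, and then follow
$dX=-X\,dt$. This Markov process has drift $-x$. Its bond price is
\[
u(0,\tau)=E\cosh\big(1-e^{-(\tau-S)^+}\big)\in(1,\cosh1),\qquad\tau>0 .
\]
The yield is thus negative and tends to zero both as $\tau\to0$ and as
$\tau\to\infty$, so it has an interior minimum.
\end{remark}

\section{Curves with many humps}\label{humps}

We now show that \eqref{H} is necessary, and that no bound on the number
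of humps is left when it fails. For short maturities, \eqref{slope}
gives $f_\tau(c,\tau)\approx c^2-E_ch(X_\tau)$. If the volatility is
much larger inside $(a,b)$ than outside, the law of $X_\tau$ is for a
while close to the two-point law on $\{a,b\}$ with mean $c$. During that
period the slope of the forward curve is close to $G(a,c,b)$. With
nested intervals and separated time scales, several values of $G$ can be
visited in turn.

\begin{theorem}\label{many}
Assume that $\beta$ does not satisfy \eqref{H}. Then there is
$c\in I^\circ$ with the following property. For every $N$ there is a
smooth bounded volatility, satisfying Assumption~\ref{A}, for which both
$f_\tau(c,\cdot)$ and $y_\tau(c,\cdot)$ change sign at least $N$ times.
\end{theorem}

The first step is to turn one violation of \eqref{H} into many.

\begin{lemma}\label{zigzag}
If \eqref{H} fails, then there is $c\in I^\circ$ such that, for every
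$m$, there are points $a_m<\dots<a_1<c<b_1<\dots<b_m$ in $I^\circ$ with
\[
(-1)^kG(a_k,c,b_k)>0,\qquad k=1,\dots,m .
\]
\end{lemma}

\begin{proof}
There are $a'\leq a<c<b\leq b'$ with $s_c(a)<s_c(b)$ and
$s_c(a')>s_c(b')$. If $s_c$ is constant to the left of $c$, then
$\beta(c)=0$ and $\beta$ is a polynomial of degree two there. After
decreasing $c$ slightly we have $\beta(c)\neq0$, and the two
inequalities still hold. We may thus assume that $s_c$ is not constant
to the left of $c$.

Consider $s^-(t)=s_c(c-t)$ and $s^+(t)=s_c(c+t)$ for $t>0$. Say that a
function \emph{rises through} a non-empty interval $(p,q)$ if it takes a
value $\leq p$ and later a value $\geq q$. Define \emph{falls through}
in the corresponding way. We claim that there is an interval $J$ through
which $s^-$ and $s^+$ both rise or both fall.

If $s_c(b')\geq s_c(b)$, then $s_c(a)<s_c(b')<s_c(a')$. Since $s^+$
tends to infinity, both functions rise through $J=(s_c(b'),s_c(a'))$. If
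$s_c(b')<s_c(b)$, then $s^+$ both falls and rises through
$J_0=(s_c(b'),s_c(b))$. The range of $s^-$ is a non-degenerate interval
that contains a point below $s_c(b)$ and a point above $s_c(b')$. It
therefore contains the closure of an open interval $J\subset J_0$, and
$s^-$ rises or falls through $J$. This proves the claim.

Choose $l_1,\dots,l_m\in J$, strictly increasing if both functions rise
and strictly decreasing if both fall. For small $\delta>0$, the numbers
$l_k+(-1)^k\delta$ lie in $J$ and are ordered in the same way. The
intermediate value theorem gives nested points of $I^\circ$ with
$s_c(b_k)=l_k$ and $s_c(a_k)=l_k+(-1)^k\delta$. The lemma now follows
from \eqref{Gs}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{many}]
Take the points of Lemma~\ref{zigzag} with $m=N+1$. Let $\sigma_0=1$ if
$I=\R$, and $\sigma_0(z)=z/(1+z)$ if $I=[0,\infty)$. For small $\ep>0$,
choose smooth functions $0\leq\chi_k\leq1$ that vanish outside
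$(a_k,b_k)$ and equal $1$ on $[a_k+\ep,b_k-\ep]$. Define
\[
\sigma^2=\sigma_0^2+\sum_{k=1}^m\ep^{-2(m+1-k)}\chi_k,
\qquad t_k=\ep^{2(m-k)+1}.
\]
Then $t_1<\dots<t_m=\ep$, and
\begin{equation}\label{scales}
\sigma^2\geq\frac1{\ep t_k}\ \mbox{ on }[a_k+\ep,b_k-\ep],\qquad
\sigma^2\leq\frac{(m+1)\ep}{t_k}\ \mbox{ outside }(a_k,b_k).
\end{equation}

Let $X_0=c$. Since $\sigma\leq1$ outside a fixed compact set,
Lemma~\ref{moments} bounds all moments of $\sup_{t\leq1}|X_t|$ and
$\sup_{t\leq1}Z_t$ uniformly in $\ep$. All constants below are
independent of $\ep$. By Proposition~\ref{rep}, for $\tau\leq1$ we have
\[
u(c,\tau)=1+O(\tau),\qquad u_\tau(c,\tau)=-c+O(\tau),\qquad
u_{\tau\tau}(c,\tau)=Eh(X_\tau)+O(\tau).
\]
Hence \eqref{slope} gives $f_\tau(c,\tau)=c^2-Eh(X_\tau)+O(\tau)$.

Fix $k$. Let $S$ be independent of $X$ with density $2t/t_k^2$ on
$(0,t_k)$, and put $\xi=X_S$. By \eqref{yf},
\begin{equation}\label{yk}
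2y_\tau(c,t_k)=c^2-Eh(\xi)+O(\ep).
\end{equation}
We determine the limit law of $\xi$. It\^o's formula for $(X_t-c)^2$
shows that $E\int_0^1\sigma^2(X_t)\,dt\leq C$. The first bound in
\eqref{scales} then gives
\[
P(a_k+\ep\leq\xi\leq b_k-\ep)
\leq2\ep\,E\int_0^{t_k}\sigma^2(X_t)\,dt\leq C\ep .
\]
Let $d(z)$ be the distance from $z$ to $[a_k,b_k]$. The function $d^2$
has a Lipschitz derivative, so It\^o's formula applies to it. The second
bound in \eqref{scales} gives
\[
E\,d(X_t)^2\leq t\left(\frac{(m+1)\ep}{t_k}+C\right)\leq C\ep
\qquad\mbox{for }t\leq t_k .
\]
Finally, $E\xi=c+O(\ep)$.

The moments of $\xi$ are bounded, so these three estimates show that, as
$\ep\to0$, the law of $\xi$ converges to the law on $\{a_k,b_k\}$ with
mean $c$. Since $h$ has polynomial growth, $Eh(\xi)$ converges as well.
Thus \eqref{yk} yields
\[
\lim_{\ep\to0}2y_\tau(c,t_k)=G(a_k,c,b_k).
\]
For small $\ep$, therefore, $y_\tau(c,t_k)$ has the sign $(-1)^k$ for
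$k=1,\dots,m$. By \eqref{yf}, the integral of $tf_\tau(c,t)$ over
$(t_{k-1},t_k)$, where $t_0=0$, also has the sign $(-1)^k$. Hence both
derivatives change sign at least $m-1=N$ times.
\end{proof}

\section{The drift condition and convexity}\label{drift}

In this section $I=\R$. For a differentiable drift, \eqref{H} then
reduces to one inequality.

\begin{proposition}\label{C1}
Let $\beta\in C^1(\R)$. Then \eqref{H} holds if and only if
\begin{equation}\label{S}
\beta(z)+\beta'(z)(c-z)+(c-z)^2\geq0
\end{equation}
for all $z\in\R$ and all $c$ with $\beta(c)>0$.
\end{proposition}

\begin{proof}
The left-hand side of \eqref{S} equals $(z-c)^2s_c'(z)$. Thus \eqref{S}
holds for all $z$ if and only if $s_c$ is non-decreasing on each side of
$c$.

Assume \eqref{H}, and let $\beta(c)>0$. Then $s_c$ maps each of
$(-\infty,c)$ and $(c,\infty)$ onto $\R$. If $s_c$ decreased between two
points on one side of $c$, we could choose a point on the other side at
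which $s_c$ lies strictly between the two values. This would contradict
\eqref{Hs}.

Conversely, assume \eqref{S}. By continuity it holds for all $c$ in the
closure $F$ of $\{\beta>0\}$, which gives \eqref{Hs} for $c\in F$. If
$c\in F$ and $\beta(c)=0$, then $s_c$ extends continuously across $c$.
It is then non-decreasing on $\R$, so $G(a,c,b)\leq0$ for all $a<c<b$.

Now let $c$ lie in a component $(c_1,c_2)$ of $\R\setminus F$, and let
$a<c<b$. The drift is non-positive on this component and vanishes at its
finite endpoints. The function $z\mapsto G(a,z,b)$ is convex on $[a,b]$,
with the values $\beta(a)$ and $\beta(b)$ at the ends. By the previous
paragraph, it is non-positive at $\max\{a,c_1\}$ and at $\min\{b,c_2\}$.
Hence $G(a,c,b)\leq0$ for all $a<c<b$, and \eqref{H} holds at $c$.
\end{proof}

\begin{example}
Let $\beta(x)=-xk(x)$, where the speed $k$ of mean reversion is smooth,
positive, bounded, non-decreasing, and constant for $x\leq0$. For $c<0$,
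the left-hand side of \eqref{S} is
\[
-ck(z)+zk'(z)(z-c)+(z-c)^2\geq0 .
\]
Thus \eqref{H} holds, although $\beta''$ can be arbitrarily large. In
contrast, for the saturating drift $\beta(x)=-4\tanh x$, inequality
\eqref{S} fails at $z=1$ when $c<0$ is close to zero. This strictly
decreasing drift therefore admits yield curves with arbitrarily many
humps.
\end{example}

The volatilities in Theorem~\ref{many} vary over many scales. The next
result concerns an arbitrary fixed volatility, for instance a constant
one. It characterizes the convexity condition of \cite{ET} in terms of
shapes.

\begin{theorem}\label{conv}
Let $\beta\in C^2(\R)$, and fix the volatility. Then $\beta''\leq2$ if
and only if, for every constant $\kappa$, all yield curves in the model
with drift $\beta+\kappa$ are normal, humped or inverse. The same holds
with forward curves in place of yield curves.
\end{theorem}

\begin{proof}
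If $\beta''\leq2$, then Theorem~\ref{main} applies to every
$\beta+\kappa$. Suppose instead that $\beta''>2$ on an open interval.
Choose $c$ in this interval with $\beta'(c)\neq0$, and add a constant to
the drift so that $\beta(c)=0$. With $\lambda=h'(c)$ we have
\[
\phi_\lambda(c)=\phi_\lambda'(c)=0,\qquad
\phi_\lambda''(c)=2-\beta''(c)<0 .
\]
In a truncated model with $n>c$, we have
$E_c(X_\tau-c)^2=\sigma^2(c)\tau+o(\tau)$ and
$E_c|X_\tau-c|^p=O(\tau^{p/2})$ for all $p\geq2$. Taylor's formula and
Proposition~\ref{rep} thus give
\[
U^{\phi_\lambda}(c,\tau)=\alpha(c)\big(2-\beta''(c)\big)\tau+o(\tau),
\]
which is negative for small $\tau>0$. By \eqref{ode}, and since
$v(c,0)=0$, it follows that $f(c,\tau)>c$ on some interval $(0,\tau_1]$.

By continuity, $f(x,\tau_1)>x$ and $y(x,\tau_1)>x$ for all $x$ near $c$.
As $\beta'(c)\neq0$, we can take such an $x$ with $\beta(x)<0$. By
\eqref{slope}, both curves then first fall below their initial value $x$
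and later exceed it. Neither is normal, humped or inverse.
\end{proof}

\section{Dependence on the short rate}\label{thresholds}

In affine models, the shape is determined by the position of the short
rate relative to explicit thresholds, see \cite{KRS} and \cite{KR1}. We
now give the corresponding description under \eqref{H}, for either state
space.

\begin{theorem}\label{phase}
Assume \eqref{H}, and let $x\in I^\circ$.
\begin{itemize}
\item[(a)] The long rate
$\rho=\lim_{\tau\to\infty}f(x,\tau)=\lim_{\tau\to\infty}y(x,\tau)$
exists in $[-\infty,\infty)$ and does not depend on $x$.
\item[(b)] There are thresholds $-\infty\leq x_f\leq x_y\leq\rho$ such
that the forward curve is normal if and only if $x\leq x_f$, and the
yield curve is normal if and only if $x\leq x_y$.
\item[(c)] Both curves are inverse if $\beta(x)<0$, and neither is
inverse if $\beta(x)>0$. If $\beta''\leq2$ in the sense of
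distributions, then both are inverse also when $\beta(x)=0$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) By Theorem~\ref{main}, $f(x,\cdot)$ is eventually monotone. It thus
has a limit $\rho(x)\in[-\infty,\infty]$, which is also the limit of the
yield. Let $x'\in I^\circ$, and let $J\subset I^\circ$ be an open
interval to the left of $x'$. The tube argument in the proof of
Proposition~\ref{vd} shows that $q:=Q_11_J(x)>0$. Since $u$ is
decreasing in the short rate by Corollary~\ref{mono}, the Markov
property gives
\[
u(x,\tau+1)\geq q\,u(x',\tau).
\]
Hence $\rho(x)\leq\rho(x')$, and equality follows by symmetry. The
choice $x'=x$ gives $\rho\leq-\ln q<\infty$.

(b) A normal curve lies strictly below its limit. A humped or inverse
curve lies strictly above its limit for large $\tau$. The forward curve
is therefore normal if and only if $f(x,\tau)\leq\rho$ for all $\tau$,
and likewise for the yield curve. Both $f$ and $y$ are continuous and
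increasing in $x$, so these conditions take the form $x\leq x_f$ and
$x\leq x_y$. The first implies the second, and the second implies
$x=y(x,0)\leq\rho$.

(c) The first assertion follows from $f_\tau(x,0)=\beta(x)$,
\eqref{yf} and Theorem~\ref{main}. Suppose that $\beta''\leq2$ and
$\beta(x)=0$. Take $c=x$, and let $\lambda$ be a subgradient of the
convex function $h$ at $c$. Then $\phi_\lambda$ has type $1$, so
$U^{\phi_\lambda}(x,\tau)>0$ for $\tau>0$. By \eqref{ode},
$f(x,\tau)<x$ for all $\tau>0$. Thus both curves are inverse.
\end{proof}

When bond prices have an eigenfunction expansion, the thresholds can be
read off from the first two eigenfunctions.

\begin{proposition}\label{spectral}
Assume \eqref{H}. Suppose that the speed measure $\nu$ of $X$ is finite
and that $(Q_\tau)$ is a self-adjoint semigroup on $L^2(\nu)$ with an
orthonormal basis of eigenfunctions,
\[
Q_\tau\psi_j=e^{-\rho_j\tau}\psi_j,\qquad\rho_0<\rho_1<\cdots,
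\]
where $\psi_j$ has exactly $j$ zeros in $I^\circ$. Then $\rho=\rho_0$,
and $x_f$ is the zero of $\psi_1$. The yield curve is normal if and only
if $\psi_0(x)\int\psi_0\,d\nu\geq1$.
\end{proposition}

\begin{proof}
We have $u=\sum_jc_je^{-\rho_j\tau}\psi_j$, where
$c_j=\int\psi_j\,d\nu$, and $c_0\psi_0>0$. Since $f$ is not constant,
there is a first $k\geq1$ with $c_k\neq0$. As $\tau\to\infty$, the sum
over $j>k$ and its $\tau$-derivatives are $O(e^{-\rho_{k+1}\tau})$ in
$L^2(\nu)$. They solve \eqref{pde}. Viewing \eqref{pde} as an ordinary
differential equation in $x$, we obtain the same bounds locally
uniformly in $I^\circ$. Hence
\[
\lim_{\tau\to\infty}e^{(\rho_k-\rho_0)\tau}\big(f(x,\tau)-\rho_0\big)
=(\rho_k-\rho_0)\frac{c_k\psi_k(x)}{c_0\psi_0(x)} ,
\]
so $\rho=\rho_0$. By Corollary~\ref{mono}, the right-hand side is
non-decreasing in $x$. It has exactly $k$ zeros, so $k=1$. To the left
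of the zero we have $f<\rho$ for large $\tau$, and the forward curve is
normal. To the right we have $f>\rho$ for large $\tau$, and it is not.

Finally, $e^{\rho\tau}u=e^{(\rho-y)\tau}$ tends to $c_0\psi_0(x)$. If
the yield curve is normal, this limit is at least $1$. Otherwise both
$y$ and $f$ exceed $\rho$ for large $\tau$. Then $e^{\rho\tau}u$ is
eventually decreasing and less than $1$, and so its limit is less than
$1$.
\end{proof}

\begin{remark}
In the Vasicek model this gives the known values
$x_f=\theta-\sigma^2/k^2$ and $x_y=\theta-3\sigma^2/(4k^2)$, compare
\cite{KR1}. The proposition also applies to the Black--Karasinski model.
There $\ln X$ is an Ornstein--Uhlenbeck process and the killing rate is
non-negative. The spectrum is therefore discrete, and the zeros are
counted by Sturm's oscillation theorem.
\end{remark}

\section{Conclusions}\label{conclusions}

For a drift satisfying Assumption~\ref{A}, the number of humps, taken
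over all volatilities and initial rates, is either at most one or
unbounded. Condition \eqref{H} separates the two cases. Under this
condition only Vasicek's three shapes occur. On the real line, the
inequality $\beta''\leq2$ from \cite{ET} singles out the $C^2$ drifts
for which this remains true after any constant is added.

In particular, if the drift is linear or concave, no choice of a
time-independent volatility function will produce a yield curve with a
dip or with two humps. Table~\ref{table2} lists the consequences for the
models of Table~\ref{table1}. When \eqref{H} fails, the shapes depend on
the volatility, and we have not classified them for each individual
volatility.

\begin{table}[ht!]
\begin{center}
\begin{tabular}{|l|c|c|c|}
\hline Model & $\beta''$ & Only three shapes & Inverse if and only if\\
\hline\hline Vasicek & $0$ & Yes & $x\geq\theta$\\
\hline CIR & $0$ & Yes & $x\geq\theta$\\
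\hline Dothan & $0$ & Yes & $\mu\leq0$\\
\hline Brennan--Schwartz & $0$ & Yes & $x\geq\theta$\\
\hline CKLS & $0$ & Yes & $x\geq\theta$\\
\hline Black--Karasinski & $-k/x$ & Yes & $x\geq e^{\eta/k}$\\
\hline $3/2$ & $-2k$ & Yes & $x\geq\theta$\\
\hline
\end{tabular}
\caption{\label{table2} Shapes of forward and yield curves according to
Theorems~\ref{main} and \ref{phase}. The first two rows were known.}
\end{center}
\end{table}

\end{document}
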